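# Self-similar scaling limits of Markov chains via excursion theory: the null recurrent regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Markov chain which, as long as it stays large, rescales to a positive self-similar Markov process $Y$. Bertoin and Kortchemski gave general conditions for this. They left open what a null recurrent chain does after it has become small. Under their bound on upward jumps, we give a necessary and sufficient condition for the entire chain to have a scaling limit, from arbitrary initial states, and we identify the limit. When $Y$ hits $0$, the condition involves only the height of one excursion, and the limit is $Y$ or one of its recurrent extensions. The condition always holds under a moment assumption. One consequence is an invariance principle for mirror-reflected random walks with infinite variance.

## 1. Introduction

Functional limit theorems for Markov chains are usually proved by comparing generators. On the half-line, this comparison is informative only where the chain is large. Rescaling shrinks every bounded set to the point $0$, and the generator away from $0$ does not say whether, or how, the limit leaves that point. This paper settles the question for chains attracted to a self-similar Markov process. We use the approach that Lambert, Simatos and Zwart [13] developed for the processor-sharing queue: control the large excursions through a Lamperti transformation, and recover the entire process from them.

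### Self-similar Markov processes

Lamperti [15] showed that a positive self-similar Markov process $Y$ is the time-changed exponential of a Lévy process $\xi$. Let $1/\gamma$ be the index of $Y$ and $\Psi$ the Laplace exponent of $\xi$.

If $Y$ hits $0$, it may have self-similar extensions that leave $0$ at once. Following Vuolle-Apiala [21], Rivero [18, 19] and Fitzsimmons [8] determined them. There is one extension $Z^\kappa$ for each $\kappa\in(0,\gamma)$ with $\Psi(\kappa)\le0$. It leaves $0$ continuously if $\Psi(\kappa)=0$, and by jumps otherwise. If $Y$ does not hit $0$, the question is whether it can be started there; see [5, 6].

### Scaling limits of chains on the half-line

Lamperti [14] obtained Bessel processes as limits of chains with asymptotically zero drift. That class is now well understood; see Denisov, Korshunov and Wachtel [7]. Limits with jumps were obtained by Haas and Miermont [9] for nonincreasing chains.

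The closest earlier work is that of Bertoin and Kortchemski [3], who treat general chains started from a large state. When $Y$ hits $0$, they stop the chain on entering a finite set. They remove the stopping only when $\Psi(q)<0$ for some $q>\gamma$, with matching moments, and the chain is then positive recurrent. The null recurrent regime, where the extensions $Z^\kappa$ should appear, is left open. They also ask whether their moment conditions can be traded for recurrence or positive recurrence.

To our knowledge, convergence of chains to recurrent extensions has been proved only for particular families, such as Bessel-like chains and reflected or locally perturbed random walks [10, 17]. Yano [22] proved related limit theorems for extensions of $Y$ itself.

### The null recurrent regime

Let $a(r)$ be the time scale of the chain at level $r$, and let $M$ be the height of one excursion from a fixed state. When $Y$ hits $0$, Theorem 4.1 shows that the rescaled chain converges if and only if
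$$\ell=\lim_{r\to\infty}\frac{a(r)\,\mathbb P(M>r)}{\mathbb E[a(M);M\le r]}$$
exists and is finite. The limit is absorbed at $0$ if $\ell=0$, and is $Z^{\gamma/(1+\ell)}$ otherwise.

Theorem 5.1 gives the corresponding criterion when $Y$ does not hit $0$. Theorem 5.2 shows that a moment condition always implies convergence, and reads the limit off $\Psi$. No rate of convergence of the transition probabilities is needed. Section 6 shows that the bound on upward jumps cannot be replaced by positive recurrence.

### Excursions and the Lamperti transformation

In [13], queueing theory supplies both tightness and the time elapsed between long excursions. Lambert and Simatos [12] made the method general and introduced the device, used below, of observing an excursion from its first passage above a level.

Two steps are needed to apply it here. First, we estimate mean passage times from both sides, using power Lyapunov functions as in [3]. This replaces a proof of tightness. Second, we determine where a large excursion is when it first becomes large. The Lamperti transformation, here the one for self-similar processes, writes the height as that position times an independent factor $e^{\sup\xi}$. The tail of the height therefore determines the law of the position.

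### Organization of the paper

Section 2 collects facts on paths and regular variation. Section 3 introduces the processes and the assumptions. Section 4 proves the criterion when $Y$ hits $0$. Section 5 treats entrance from $0$ and identifies the limit under moment conditions. Section 6 discusses examples, and the Appendix computes an exponent used there.

## 2. Notation and preliminary results

Let $D$ be the space of càdlàg functions from $[0,\infty)$ to $[0,\infty)$, with the Skorokhod $J_1$ topology. We write $\Rightarrow$ for weak convergence. The scale parameter $n$ tends to infinity through real values. The positive constants $c,C$ may change from line to line, but do not depend on levels or starting states.

### Paths

A *piece* is a pair $(e,l)\in D\times[0,\infty)$ with $e=0$ on $[l,\infty)$. Given $h>0$ and pieces $(e_j,l_j)_{j\ge0}$, put $s_0=0$ and $s_{j+1}=s_j+l_j+h$. Their *concatenation with spacing $h$* is
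$$t\mapsto\sum_{j\ge0}e_j(t-s_j)\mathbf 1_{\{t\ge s_j\}}.$$

**Lemma 2.1.** *(a) Concatenation with spacing $h$ is continuous for the product topology.*

*(b) Let $g_n\to g$ in $D$, and let $\lambda_n$ be increasing homeomorphisms of $[0,\infty)$ converging locally uniformly to the identity. If $\sup|f_n\circ\lambda_n-g_n|\to0$, then $f_n\to g$.*

*Proof.* In (a) the sum is locally finite, and each term depends continuously on the pieces. The discontinuities of the terms lie in the disjoint intervals $[s_j,s_j+l_j]$, and addition is continuous at functions with no common discontinuity. For (b), compose $\lambda_n$ with the time changes expressing $g_n\to g$. ∎

By Skorokhod's representation, (b) also holds with $g_n\Rightarrow g$ and the other two limits in probability.

### Regular variation

Fix a continuous, strictly increasing function $a:[0,\infty)\to(0,\infty)$, regularly varying with index $\gamma>0$. By Potter's bounds, for each $b\in(0,\gamma)$,
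$$a(w)\le C\,a(r)(w/r)^b,\qquad 1\le w\le r.\tag{2.1}$$
For a finite, unbounded random variable $M\ge1$, put
$$u(r)=\mathbb P(M>r),\qquad \ell(r)=\frac{a(r)u(r)}{\mathbb E[a(M);M\le r]}.\tag{2.2}$$

**Lemma 2.2.** *For $\kappa\in(0,\gamma)$, the function $u$ is regularly varying with index $-\kappa$ if and only if $\ell(r)\to\gamma/\kappa-1$. Moreover, $\ell(r)\to0$ in each of these cases: $\mathbb E\,a(M)<\infty$; $u$ is regularly varying with index at most $-\gamma$; $u(2r)/u(r)\to0$.*

*Proof.* With $t=a(r)$,
$$\frac{\ell(r)}{1+\ell(r)}=\frac{t\,\mathbb P(a(M)>t)}{\int_0^t\mathbb P(a(M)>s)\,ds}.$$
Karamata's theorem and its converse [4, Theorems 1.5.11 and 1.6.1] give the equivalence and the case of index $-\gamma$. If $\mathbb E\,a(M)<\infty$, which covers smaller indices, the numerator tends to $0$. In the last case, use $\mathbb E[a(M);M\le r]\ge a(r/2)(u(r/2)-u(r))$. ∎

## 3. Lévy processes, self-similar processes and Markov chains

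### The limit processes

Let $\xi$ be a Lévy process started at $0$, possibly killed, in which case it is sent to $-\infty$. We assume throughout that $\xi$ is *nonlattice*: before being killed, it is not confined to any lattice $h\mathbb Z$. Put
$$\Psi(q)=\log\mathbb E\,e^{q\xi_1},\qquad\theta=\sup\{q>0:\Psi(q)\le0\},\qquad S=\sup_{s\ge0}\xi_s,$$
with $\sup\emptyset=0$. For $y>0$, the Lamperti transformation defines $Y$ under $\mathbf P_y$ by
$$Y\Big(\int_0^s(ye^{\xi_v})^\gamma\,dv\Big)=ye^{\xi_s},$$
and $Y=0$ from time $\zeta=\int_0^\infty(ye^{\xi_v})^\gamma dv$ on. In particular $\sup Y=ye^S$.

Our assumptions will imply that $\Psi(\beta)<\infty$ for some $\beta>0$. There are then two cases.

- If $\theta>0$, then $\Psi<0$ on $(0,\theta)$, and $S$ and $\zeta$ are finite. We let $\mathbf P_0$ be the law of the zero path.
- If $\theta=0$, then $\xi$ is not killed, $\limsup\xi=\infty$ and $\zeta=\infty$.

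We use three known results.

**Theorem 3.1** (Rivero [19], Fitzsimmons [8]). *Let $\theta>0$, $0<\kappa<\gamma$ and $\Psi(\kappa)\le0$. There is a $\sigma$-finite measure $\mathbf n_\kappa$ on paths $e$ that are positive on $(0,\zeta)$ and zero afterwards, with these properties:*

1. *it is strong Markov with the transitions of $Y$;*
2. *$\mathbf n_\kappa(1\wedge\zeta)<\infty$ and $\mathbf n_\kappa(\sup e>1)=1$;*
3. *its image under $e\mapsto\lambda e(\lambda^{-\gamma}\,\cdot)$ is $\lambda^\kappa\mathbf n_\kappa$ for every $\lambda>0$.*

*If $\Psi(\kappa)=0$, the paths start from $0$. Otherwise $\mathbf n_\kappa$ is proportional to $\int_0^\infty y^{-1-\kappa}\mathbf P_y\,dy$.*

The process $Z^\kappa$ follows $Y$ until time $\zeta$. It then continues by Itô's construction from $\mathbf n_\kappa$, spending no time at $0$.

**Theorem 3.2** (Caballero and Chaumont [5]; Chaumont, Kyprianou, Pardo and Rivero [6]). *Suppose that $\limsup\xi=\infty$ and that the ascending ladder height process has finite mean. As $y\downarrow0$, $\mathbf P_y$ converges weakly on $D$ to a law $\mathbf P_0$ under which $Y(0)=0$.*

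The mean is finite when $\Psi(\beta)<\infty$, so this defines $\mathbf P_0$ when $\theta=0$.

The third result is Cramér's estimate [1]. If $0<\theta<\beta$ and $\Psi(\beta)<\infty$, then
$$H(y):=y^\theta\,\mathbb P(e^S>y)\le1,\qquad \lim_{y\to\infty}H(y)=H_\infty>0.\tag{3.1}$$
Killing makes no difference here. Under the Esscher transform of parameter $\theta$, the process $\xi$ is unkilled and nonlattice with finite positive mean. For $y\ge1$, $H(y)$ is the Laplace transform at $\theta$ of its overshoot above $\log y$, and this overshoot converges in law [2].

### The chain

Let $X$ be an irreducible Markov chain on a countably infinite set, with laws $\mathbb P_x$. Each state has a *size* $\|x\|\ge1$, and only finitely many states have size below any given bound. The main example is $\mathbb N$ with $\|k\|=k$. The rescaled process is
$$X^n(t)=\|X_{\lfloor a(n)t\rfloor}\|/n.$$
Let $\tau_\varepsilon$ denote the exit time of a path from $(\varepsilon,1/\varepsilon)$. The following two assumptions are in force in Sections 3–5.

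**(L)** For all $\varepsilon\in(0,1)$ outside a countable set, as $\|x\|\to\infty$, the pair $(X^{\|x\|}(\cdot\wedge\tau_\varepsilon),\tau_\varepsilon)$ under $\mathbb P_x$ converges weakly to $(Y(\cdot\wedge\tau_\varepsilon),\tau_\varepsilon)$ under $\mathbf P_1$.

**(B)** For some $\beta>0$,
$$\limsup_{\|x\|\to\infty}a(\|x\|)\,\mathbb E_x\big[(\|X_1\|/\|x\|)^\beta;\ \|X_1\|>2\|x\|\big]<\infty.$$

Assumption (L) says only that the chain converges away from $0$. Assumption (B) is condition (A3) of [3]. The other basic conditions (A1) and (A2) of [3], for chains on $\mathbb N$, amount to the following.

**(A)** As $k\to\infty$, the sum of $\lfloor a(k)\rfloor$ independent copies of $\log(X_1/k)$ under $\mathbb P_k$ converges in law to $\xi_1$, where $\xi$ is not killed.

Under (A) and (B), Theorems 1 and 2 of [3] state that $X^k$ under $\mathbb P_k$ converges to $Y$, the chain being stopped on a finite set if $\xi$ drifts to $-\infty$. Hence (A) and (B) imply (L).

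Fix a state $o$, and put
$$\zeta=\inf\{i\ge1:X_i=o\},\qquad T_r=\inf\{i\ge0:\|X_i\|>r\},\qquad M=\sup_{i<\zeta}\|X_i\|.$$
We also write $T_r$ for the first passage time of a path in $D$ above $r$. From now on, $u$ and $\ell$ in (2.2) refer to $M$ under $\mathbb P_o$. For $r\ge\|o\|$, the law of $X_{T_r}$ under $\mathbb P_o$ equals its law given $T_r<\zeta$, by regeneration.

### A skeleton

Fix $\varepsilon_0\in(1/2,1)$ for which (L) holds. Let $K\ge2\|o\|$ and $F=\{x:\|x\|\le K\}$. We enlarge $K$ whenever convenient. By irreducibility,
$$\sup_x\mathbb E_x\#\{i<\zeta:X_i\in F\}<\infty.\tag{3.2}$$

Put $\sigma_1=1$ if $X_0\in F$. Otherwise let $\sigma_1$ be the exit time of $\|X_i\|/\|X_0\|$ from $(\varepsilon_0,1/\varepsilon_0)$. Iterating gives times $0=\sigma_0<\sigma_1<\cdots$, and we set $W_j=\|X_{\sigma_j}\|$. Then
$$W_j/2\le\|X_i\|\le2W_j\qquad(\sigma_j\le i<\sigma_{j+1}),\tag{3.3}$$
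and $o$ is visited only at skeleton times.

**Lemma 3.3.** *For $K$ large, the following hold.*

*(a) $c\,a(\|x\|)\le\mathbb E_x\sigma_1\le C\,a(\|x\|)$ for all $x$.*

*(b) $\mathbb E_xW_1^\beta\le C\|x\|^\beta$ for $x\notin F$, and $\Psi(\beta)<\infty$.*

*(c) For $0<q<\beta$, $\mathbb E_x(W_1/\|x\|)^q$ has a limit $m(q)$ as $\|x\|\to\infty$, and $m(q)-1$ has the sign of $\Psi(q)$.*

*Proof.* (a) It suffices to consider large $\|x\|$. The lower bound follows from (L) and Fatou's lemma. For the upper bound, take $\varepsilon<1/4$ as in (L) and $t$ with $\mathbf P_1(\tau_\varepsilon<t)>1/2$. From any state with size between $\|x\|/2$ and $2\|x\|$, the chain leaves this range within $t\,a(2\|x\|)$ steps with probability at least $1/2$. Iterate this estimate.

(b) A step that ends above $4\|x\|$ more than doubles the size. By (B) and (a),
$$\mathbb E_x[W_1^\beta;W_1>4\|x\|]\le\mathbb E_x\sigma_1\cdot\frac{C\|x\|^\beta}{a(\|x\|/2)}\le C\|x\|^\beta.$$
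By (L), $W_1/\|x\|\Rightarrow e^{\xi_\sigma}$, where $\sigma$ is the exit time of $e^\xi$ from $(\varepsilon_0,1/\varepsilon_0)$. So $\mathbb E\,e^{\beta\xi_\sigma}<\infty$. If $\Pi$ is the Lévy measure of $\xi$, the compensation formula bounds this expectation below by $2^{-\beta}\,\mathbb E\sigma\int_2^\infty e^{\beta z}\Pi(dz)$. Hence $\Psi(\beta)<\infty$.

(c) Uniform integrability and Dynkin's formula give
$$m(q)=\mathbb E\,e^{q\xi_\sigma}=1+\Psi(q)\,\mathbb E\int_0^\sigma e^{q\xi_s}ds.\qquad∎$$

## 4. The recurrent case via excursion theory

In this section $\theta>0$, so that $Y$ hits $0$. The following is our main result.

**Theorem 4.1.** *The chain is recurrent, and the following are equivalent.*

1. *Under $\mathbb P_o$, $X^n$ converges weakly in $D$.*
2. *$\ell(r)$ has a finite limit $\ell$ as $r\to\infty$.*
3. *Whenever $\|x_n\|/n\to y\in[0,\infty)$, $X^n$ under $\mathbb P_{x_n}$ converges weakly in $D$.*

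*If $\ell=0$, which holds when $X$ is positive recurrent, the limit is $Y$ under $\mathbf P_y$. If $\ell>0$, then $\kappa=\gamma/(1+\ell)$ satisfies $\Psi(\kappa)\le0$, and the limit is $Z^\kappa$ started from $y$.*

Section 4.1 bounds the time spent at low levels, and Section 4.2 treats large excursions. Sections 4.3 and 4.4 prove the theorem.

### 4.1. Time spent at low levels

**Lemma 4.2.** *The chain is recurrent. For $0<b<\theta\wedge\beta$, all $x$ and all $r\ge1$:*

*(a) $\mathbb P_x(T_r<\zeta)\le C(\|x\|/r)^b+o(1)$, where the last term tends to $0$ as $r\to\infty$, uniformly in $x$.*

*(b) $\mathbb E_x\#\{i<\zeta:\|X_i\|\le r\}\le C\,a(r)$.*

*(c) If $\mathbb E_z\|X_1\|^\beta<\infty$ for every $z\ne o$, then $\mathbb P_x(T_r<\zeta)\le C(\|x\|/r)^b$ for $x\ne o$.*

*Proof.* Since $\Psi(b)<0$, we may choose $K$ and $m<1$ such that $\mathbb E_xW_1^b\le m\|x\|^b$ outside $F$. Let $N$ be the first $j$ with $X_{\sigma_j}\in F$. Then
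$$\mathbb E_x\sum_{j<N}W_j^b\le\frac{\|x\|^b}{1-m}.\tag{4.1}$$
Thus the finite set $F$ is reached from every state, and $X$ is recurrent.

(a) By (3.3), (4.1) and Markov's inequality, $\mathbb P_x(T_r<\sigma_N)\le C(\|x\|/r)^b$. The remaining probability is at most $\max_{z\in F}\mathbb P_z(T_r<\zeta)$, which tends to $0$.

(b) Here we may take $b<\gamma$ and $r\ge K$. By (3.3), Lemma 3.3(a) and (2.1), the expectation is at most
$$C\,a(r)\,r^{-b}\ \mathbb E_x\sum_{j:\sigma_j<\zeta}W_j^b\mathbf 1_{\{W_j\le2r\}}.$$
Cut the skeleton at its visits to $F$. In each stretch, apply (4.1) from the first index with $W_j\le2r$. Each stretch and each visit contributes at most $Cr^b$ in conditional mean. By (3.2), their expected number is bounded.

(c) The stretch following a visit to $z\in F\setminus\{o\}$ contributes at most $C\,\mathbb E_z\|X_1\|^b$ to the mean of $\sum_{\sigma_j<\zeta}W_j^b$. This mean is therefore at most $C\|x\|^b$. Conclude by (3.3) and Markov's inequality. ∎

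**Lemma 4.3.** *(a) For large $r$,*
$$\frac{c}{\ell(r/2)}\le\frac{\mathbb E_oT_r}{a(r)}\le C\Big(1+\frac1{\ell(r)}\Big).\tag{4.2}$$

*(b) If $X$ is positive recurrent, then $\ell(r)\to0$.*

*(c) For $t,p>0$ there is $C_{t,p}$ such that $\mathbb P_o(T_r\le t\,a(r))\ge p$ implies $\mathbb E_oT_r\le C_{t,p}\,a(r)$.*

*Proof.* We first show that
$$c\,\mathbb E_o[a(M);M\le r/2]\le\mathbb E_o[\zeta\wedge T_r]\le C\,\mathbb E_o\,a(M\wedge r).\tag{4.3}$$

By Lemma 4.2(b) and the strong Markov property, the mean time spent before $\zeta$ at sizes in $(2^j,2^{j+1}]$ is at most $Ca(2^j)u(2^j)$. Sum over $2^j<r$, and use $\sum_{2^j<M\wedge r}a(2^j)\le Ca(M\wedge r)$. The mean time at size $1$ is finite, so this gives the upper bound.

For the lower bound, call $j$ *good* if $\sigma_j<\zeta\wedge T_{r/2}$. For such $j$ we have $\sigma_{j+1}\le\zeta\wedge T_r$, by (3.3). Lemma 3.3(a) then gives
$$\mathbb E_o[\zeta\wedge T_r]\ge c\,\mathbb E_o\sum_{j\text{ good}}a(W_j).$$
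On $\{M\le r/2\}$, some good $j$ has $W_j\ge M/2$. This proves (4.3).

By regeneration, $\mathbb E_oT_r=\mathbb E_o[\zeta\wedge T_r]/u(r)$. Together with $u(r)\le u(r/2)$, this gives (a). If $\mathbb E_o\zeta<\infty$, then $\mathbb E_oa(M)<\infty$ by (4.3), which gives (b).

For (c), Lemma 4.2(b) shows that $\mathbb E_x[\zeta\wedge T_r]\le Ca(r)$ for all $x$. So $\mathbb P_x(T_r\le(2C+t)a(r))\ge p/2$ for all $x$, and we iterate. ∎

### 4.2. Weak convergence of large excursions

**Proposition 4.4.** *If $\|x_n\|/n\to y\ge0$, then under $\mathbb P_{x_n}$,*
$$\big(X^n\mathbf 1_{[0,\zeta/a(n))},\ \zeta/a(n),\ M/n\big)\Rightarrow(Y,\zeta,\sup Y)\quad\text{under }\mathbf P_y,$$
*where $\zeta=0$ on the right if $y=0$.*

*Proof.* The case $y=0$ follows from Lemma 4.2(a) and (b). If $y>0$, regular variation and scaling reduce the claim to $n=\|x_n\|$.

Take a small $\varepsilon$ as in (L). Consider the event that $X^n$ exits $(\varepsilon,1/\varepsilon)$ downwards and then stays below $\sqrt\varepsilon$ until the chain reaches $o$. By Lemma 4.2(a), its probability is at least $1-C\varepsilon^{b/2}-o(1)$.

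On this event, $X^n\mathbf 1_{[0,\zeta/a(n))}$ is uniformly within $\sqrt\varepsilon$ of $X^n(\cdot\wedge\tau_\varepsilon)$. By Lemma 4.2(b), the expectation of $\zeta/a(n)-\tau_\varepsilon$ on this event is at most $Ca(\sqrt\varepsilon\,n)/a(n)$, which tends to $C\varepsilon^{\gamma/2}$.

As $\varepsilon\to0$, we have $\tau_\varepsilon\to\zeta$ and $Y(\cdot\wedge\tau_\varepsilon)\to Y$ uniformly, $\mathbf P_1$-almost surely. So (L) gives the convergence of the first two coordinates. The third is a continuous function of them. ∎

By the strong Markov property at $T_r$, the proposition has the following consequence along any sequence $r\to\infty$:
$$\text{if }\ \|X_{T_r}\|/r\Rightarrow R\ \text{ under }\mathbb P_o,\quad\text{then }\ M/r\Rightarrow Re^S\ \text{ under }\mathbb P_o(\,\cdot\mid M>r),\tag{4.4}$$
with $R$ and $S$ independent. We now invert this relation.

**Lemma 4.5.** *Suppose that $u$ is regularly varying with index $-\kappa$, where $0<\kappa<\gamma$. Then $\Psi(\kappa)\le0$, and $\|X_{T_r}\|/r$ under $\mathbb P_o$ converges in law to $e(T_1)$ under $\mathbf n_\kappa(\,\cdot\mid\sup e>1)$.*

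*Proof.* The family is tight because $\mathbb P_o(\|X_{T_r}\|>Lr)\le u(Lr)/u(r)$. Let $R\ge1$ be a limit point. By (4.4), $\mathbb P(Re^S>v)=v^{-\kappa}$ for $v\ge1$. Therefore
$$\mathbb E[R^{it}]\;\mathbb E[e^{itS}]=\frac{\kappa}{\kappa-it},\qquad t\in\mathbb R.\tag{4.5}$$
The right side never vanishes, so (4.5) determines the law of $R$.

For $0<q<\kappa$ and every $s>0$, we have $e^{s\Psi(q)}\le\mathbb E\,e^{qS}\le\mathbb E(Re^S)^q<\infty$. Hence $\Psi(q)\le0$, and Fatou's lemma gives $\Psi(\kappa)\le0$.

Thus $\mathbf n_\kappa$ exists, and $\mathbf n_\kappa(\sup e>v)=v^{-\kappa}$ by scaling. By the strong Markov property at $T_1$, the conditional law of $e(T_1)$ also solves (4.5). ∎

### 4.3. Proof of Theorem 4.1: sufficiency

We assume statement 2 and prove statement 3.

Suppose first that $\ell=0$. By Lemma 4.3(a) and (c), $T_r/a(r)\to\infty$ in $\mathbb P_o$-probability. So, after the chain reaches $o$, the process $X^n$ tends to $0$ locally uniformly in probability. Proposition 4.4 gives the result.

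Now suppose that $\ell>0$. By Lemma 2.2, $u$ is regularly varying with index $-\kappa$, so Lemma 4.5 applies. Let $Z$ be $Z^\kappa$ started from $y$.

Fix $\varepsilon\in(0,1)$, and cut $X^n$ into pieces and gaps. Piece $0$ is the path before time $\zeta/a(n)$. After that, a gap runs from a visit to $o$ until $X^n$ exceeds $\varepsilon$, and the next piece runs from then until the next visit to $o$. Cut $Z$ in the same way, with $0$ in place of $o$.

For large $n$, the gaps of both processes have positive lengths $G_1,G_2,\dots$, and the path is at most $\varepsilon$ on them. Let $\Phi_\varepsilon X^n$ and $\Phi_\varepsilon Z$ be the concatenations of the pieces with spacing $\varepsilon^\gamma$.

*First step.* For each process the pieces are independent, and those with index $j\ge1$ have a common law. For $Z$, this is the law of $(Y,\zeta)$ started from $\varepsilon R$, with $R$ as in Lemma 4.5. By that lemma and Proposition 4.4, every piece of $X^n$ converges in law to the corresponding piece of $Z$. Lemma 2.1(a) gives
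$$\Phi_\varepsilon X^n\Rightarrow\Phi_\varepsilon Z.\tag{4.6}$$

*Second step.* Let $f$ be $X^n$ or $Z$. Let $\lambda$ map the time axis of $\Phi_\varepsilon f$ to that of $f$, by translation on pieces and linearly on gaps. Then $|f\circ\lambda-\Phi_\varepsilon f|\le\varepsilon$. Fix $t>0$, and let $J\ge1$ be the first index of a piece longer than $t$. We have
$$\sup_{s\le t}|\lambda(s)-s|\le\Delta_{t,\varepsilon}(f):=\sum_{j=1}^J(G_j+\varepsilon^\gamma).$$

For $Z$, the index $J$ is geometric with parameter $\varepsilon^\kappa\,\mathbf n_\kappa(T_\varepsilon+t<\zeta)\ge c_t\varepsilon^\kappa$, where $c_t=\mathbf n_\kappa(T_1+t<\zeta)$. The constant $c_t$ is positive because excursions reach arbitrarily high levels. By the first step, the same lower bound holds for the lower limit of the parameter for $X^n$.

For $X^n$, (4.2) gives
$$\mathbb EG_j=\frac{\mathbb E_oT_{\varepsilon n}}{a(n)}\le C\,\frac{a(\varepsilon n)}{a(n)}\longrightarrow C\varepsilon^\gamma.$$
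Separate the cases $J>\lceil A\varepsilon^{-\kappa}\rceil$ and $J\le\lceil A\varepsilon^{-\kappa}\rceil$. For $A\ge1$ and $\eta>0$, we obtain
$$\limsup_n\mathbb P\big(\Delta_{t,\varepsilon}(X^n)>\eta\big)\le e^{-c_tA}+CA\,\varepsilon^{\gamma-\kappa}/\eta.$$
Since $\kappa<\gamma$, the left side tends to $0$ with $\varepsilon$.

For $Z$, the same geometric bound shows that $J\varepsilon^\gamma\to0$ in probability. The sum $\sum_{j\le J}G_j$ is at most the time spent in $[0,\varepsilon]$ before the end of the first excursion from $0$ with $T_1+t<\zeta$. This tends to $0$ because $Z$ spends no time at $0$. By Lemma 2.1(b), $\Phi_\varepsilon Z\Rightarrow Z$ as $\varepsilon\to0$.

*Third step.* By (4.6) and the second step, we can let $\varepsilon_n\to0$ so slowly that $\Phi_{\varepsilon_n}X^n\Rightarrow Z$ and $\Delta_{t,\varepsilon_n}(X^n)\to0$ in probability for every integer $t$. Lemma 2.1(b) now gives $X^n\Rightarrow Z$. ∎

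### 4.4. Proof of Theorem 4.1: necessity

Statement 3 contains statement 1. Assume statement 1, and call the limit $Z$. If $Z$ is almost surely zero, then $T_r/a(r)\to\infty$ in probability, and (4.2) gives $\ell(r)\to0$.

Otherwise there are $t,v>0$ with $\liminf_n\mathbb P_o(T_{vn}\le t\,a(n))>0$. By Lemma 4.3(c), $\mathbb E_oT_r\le Ca(r)$ for large $r$. Hence $Z$ is almost surely unbounded, and (4.2) gives
$$\liminf_{r\to\infty}\ell(r)>0.\tag{4.7}$$

For all but countably many $v$, the map $f\mapsto f(T_v)$ is almost surely continuous at $Z$; see [11, Section VI.2]. Taking one such $v$ shows that $\|X_{T_r}\|/r$ converges in law to a finite variable $R$. By (4.4),
$$u(wr)/u(r)\to\mathbb P(Re^S>w)$$
for all but countably many $w>1$.

This limit cannot vanish for all $w>1$, by Lemma 2.2 and (4.7). So it is positive on an interval, and $u$ is regularly varying [4, Theorem 1.4.1]. Call its index $-\kappa$. Then $\kappa>0$ because $Re^S$ is finite, and $\kappa<\gamma$ by Lemma 2.2 and (4.7). Lemma 2.2 gives statement 2. ∎

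The same estimates give the tail of the return time.

**Corollary 4.6.** *If $\ell>0$ in Theorem 4.1, then $\mathbb P_o(\zeta>a(n))\sim\mathbf n_\kappa(\zeta>1)\,u(n)$. In particular, this tail is regularly varying and $X$ is null recurrent.*

*Proof.* Write $\zeta=(\zeta\wedge T_{\varepsilon n})+(\zeta-T_{\varepsilon n})^+$, and fix $\eta\in(0,1)$. By Markov's inequality and (4.2),
$$\limsup_n\frac{\mathbb P_o(\zeta\wedge T_{\varepsilon n}>\eta\,a(n))}{u(n)}\le\frac{C\varepsilon^{\gamma-\kappa}}{\eta}.$$
The second term is the length of a piece from Section 4.3, conditionally on $T_{\varepsilon n}<\zeta$. So the limit points of $\mathbb P_o(\zeta>a(n))/u(n)$ lie between $\mathbf n_\kappa(T_\varepsilon+1<\zeta)$ and $\mathbf n_\kappa(\zeta\ge1-\eta)+C\varepsilon^{\gamma-\kappa}/\eta$. Let $\varepsilon\to0$, then $\eta\to0$, and use the scaling of $\mathbf n_\kappa$. ∎

## 5. Entrance from zero and identification of the limit

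We first complete the classification. The chain may now be transient.

**Theorem 5.1.** *Let $\theta=0$. Then $u$ is slowly varying, and $X^n$ converges weakly under $\mathbb P_o$ if and only if*
$$\mathbb P_z(\|X_1\|>r)=o(u(r))\quad\text{for every state }z.\tag{5.1}$$
*In that case, $X^n$ under $\mathbb P_{x_n}$ converges weakly to $Y$ under $\mathbf P_y$ whenever $\|x_n\|/n\to y\ge0$. Condition (5.1) holds for every transient chain.*

The next theorem needs no information on excursions.

**Theorem 5.2.** *Suppose that (B) holds with $\beta>\theta\wedge\gamma$, and that $\mathbb E_x\|X_1\|^\beta<\infty$ for every $x$. Let $\|x_n\|/n\to y\ge0$. Then $X^n$ under $\mathbb P_{x_n}$ converges weakly in $D$. The limit, started from $y$, is:*

1. *the process $Y$, entering from $0$ if $y=0$, when $\theta=0$;*
2. *the recurrent extension $Z^\theta$, which leaves $0$ continuously, when $0<\theta<\gamma$;*
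3. *the process $Y$ absorbed at $0$, when $\theta\ge\gamma$.*

Both proofs use the following estimate.

**Lemma 5.3.** *Let $\theta<\delta<\beta$. For large $r$, $\|x\|\le r$ and $L\ge2$,*
$$\mathbb P_x(\|X_{T_r}\|>Lr)\le CL^{-\beta}+C\min\Big(r^\delta,\frac1{u(r)}\Big)\sum_{z\in F}\mathbb P_z(\|X_1\|>Lr).\tag{5.2}$$
*If $\theta<\gamma$, then also $\mathbb E_xT_r\le C\,a(r)$.*

*Proof.* Since $\Psi(\delta)>0$, we may assume that $\mathbb E_xW_1^\delta\ge(1+2c)\|x\|^\delta$ outside $F$. By Lemma 3.3(b),
$$\mathbb E_x[W_1^\delta;W_1>\Lambda\|x\|]\le c\|x\|^\delta$$
for a large constant $\Lambda$. So the bounded function $V(w)=(w\wedge\Lambda r)^\delta$ satisfies
$$\mathbb E_xV(W_1)-V(\|x\|)\ge c\|x\|^\delta,\qquad K<\|x\|\le r.\tag{5.3}$$
On $F$, the left side is at least $-K^\delta$.

Let $J$ be the first $j$ with $W_j>r$. It is finite by irreducibility and (3.3). Let $K'>K$ be the smallest size outside $F$. By (5.3) and optional stopping, from any state outside $F$ the skeleton exceeds $r$ before entering $F$ with probability at least $(K'^\delta-K^\delta)/(\Lambda r)^\delta$.

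From $z\in F$, the chain has a positive probability of leaving $F$ without returning to $z$. So the mean number of skeleton visits to $F$ before $J$ is at most $Cr^\delta$. Summing (5.3) along the skeleton gives
$$\mathbb E_x\sum_{j<J}W_j^\delta\le Cr^\delta.\tag{5.4}$$
If $\theta<\gamma$, take $\delta<\gamma$. Since $T_r\le\sigma_J$, the bound on $\mathbb E_xT_r$ follows from Lemma 3.3(a), (2.1) and (5.4).

If $\|X_{T_r}\|>Lr$, then (3.3) shows that $T_r=\sigma_{j+1}$ for some $j<J$. A skeleton step from a state outside $F$ ends above $Lr$ with conditional probability at most
$$C(W_j/Lr)^\beta\le CL^{-\beta}(W_j/r)^\delta.$$
By (5.4), these steps give the first term of (5.2).

The mean number of skeleton visits to $F$ before $T_r$ is at most $Cr^\delta$. It is also at most $C/u(r)$, by (3.2), because the mean number of visits to $o$ before $T_r$ is at most $1/u(r)$. This gives the second term. ∎

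*Proof of Theorem 5.1.* Since $\tau_\varepsilon\to\infty$ under $\mathbf P_1$, assumption (L) gives convergence to $Y$ for every $y>0$. As $Y$ is unbounded and stays positive, $\mathbb P_x(T_{L\|x\|}<\zeta)\to1$ as $\|x\|\to\infty$, for each $L$. So $u(Lr)/u(r)\to1$. If $X$ is transient, $u$ is bounded below and (5.1) holds.

Assume (5.1), and let $\|x_n\|/n\to0$. Put $t_n=T_{\varepsilon n}/a(n)$. By Lemma 5.3,
$$\limsup_n\mathbb E\,t_n\le C\varepsilon^\gamma,\qquad\limsup_n\mathbb P(X^n(t_n)>\sqrt\varepsilon)\le C\varepsilon^{\beta/2}$$
for small $\varepsilon$. Apply the case $y>0$ at time $t_n$, and then Theorem 3.2. We can let $\varepsilon=\varepsilon_n\to0$ so slowly that $t_n\to0$ in probability and $X^n(t_n+\cdot)$ converges weakly to $\mathbf P_0$.

Before $t_n$ we have $X^n\le\varepsilon_n$, and the limit starts from $0$. Apply Lemma 2.1(b) with the time change that maps $[0,1/n]$ linearly onto $[0,1/n+t_n]$ and is a translation afterwards. It shows that $X^n$ has the same limit.

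Conversely, suppose that $X^n$ converges under $\mathbb P_o$. Since $T_r/a(r)$ is tight by Lemma 5.3, so is $\|X_{T_r}\|/r$. Let $p_z>0$ be the probability of a shortest path from $o$ to $z$. For large $r$,
$$\mathbb P_o(\|X_{T_r}\|>Lr)\ge p_z\,\mathbb P_z(\|X_1\|>Lr)/u(r).$$
Let $r\to\infty$, use the slow variation of $u$, and then let $L\to\infty$. This gives (5.1). ∎

**Proposition 5.4.** *If $0<\theta<\beta$ and $\mathbb E_x\|X_1\|^\beta<\infty$ for every $x$, then $u$ is regularly varying with index $-\theta$.*

*Proof.* By (5.2), $\mathbb P_o(\|X_{T_r}\|>Lr)\le CL^{-\beta}$ for large $r$ and $L\ge2$. The overshoots are therefore tight, and every limit point $R\ge1$ satisfies the same bound. In particular, the variables $R^\theta$ are uniformly integrable. By (3.1), as $v\to\infty$,
$$v^\theta\,\mathbb P(Re^S>v)=\mathbb E[R^\theta H(v/R)]=H_\infty\,\mathbb E[R^\theta]\,(1+o(1)),\tag{5.5}$$
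uniformly over the limit points. The same holds with $\ge$ in place of $>$.

Fix $w>1$ and $v>1$, and write $r=vr'$. Then
$$\frac{u(wr)}{u(r)}=\frac{\mathbb P_o(M>wvr'\mid M>r')}{\mathbb P_o(M>vr'\mid M>r')}.$$
By (4.4), each limit point of this ratio lies between
$$\frac{\mathbb P(Re^S>wv)}{\mathbb P(Re^S\ge v)}\quad\text{and}\quad\frac{\mathbb P(Re^S\ge wv)}{\mathbb P(Re^S>v)}$$
for some limit point $R$. By (5.5), both bounds tend to $w^{-\theta}$ as $v\to\infty$, uniformly in $R$. ∎

*Proof of Theorem 5.2.* If $\theta=0$, then $\mathbb P_z(\|X_1\|>r)=O(r^{-\beta})$ and $u$ is slowly varying, so (5.1) holds.

If $0<\theta\le\gamma$, then $\theta<\beta$ and $\Psi(\theta)=0$. Proposition 5.4 and Lemma 2.2 give $\ell=\gamma/\theta-1$.

If $\theta>\gamma$, take $b\in(\gamma,\theta\wedge\beta)$. Lemma 4.2(c), applied after one step, gives $u(r)\le Cr^{-b}$. So $\mathbb E_oa(M)<\infty$ and $\ell=0$. In the last two cases, apply Theorem 4.1. ∎

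Heavy jumps from a single state produce the other extensions.

**Proposition 5.5.** *Suppose that $\mathbb E_z\|X_1\|^\beta<\infty$ for $z\ne o$, and that $\mathbb P_o(\|X_1\|>r)$ is regularly varying with index $-\kappa$, where $0<\kappa<\min(\theta,\beta,\gamma)$. Then*
$$u(r)\sim\mathbb E[e^{\kappa S}]\,\mathbb P_o(\|X_1\|>r),$$
*and the limit in Theorem 4.1 is $Z^\kappa$, which leaves $0$ by jumps.*

*Proof.* Take $b\in(\kappa,\theta\wedge\beta)$ and condition on the first step. Divided by $\mathbb P_o(\|X_1\|>r)$, the law of $\|X_1\|/r$ converges to $\kappa y^{-1-\kappa}dy$ on each interval $(\eta,\infty)$.

By Proposition 4.4, $\mathbb P_x(T_r<\zeta)\to\mathbb P(ye^S>1)$ when $\|x\|/r\to y$, for all but countably many $y$. By Lemma 4.2(c) and Karamata's theorem, the range $y\le\eta$ contributes at most $C\eta^{b-\kappa}$ in the limit. Hence
$$\frac{u(r)}{\mathbb P_o(\|X_1\|>r)}\to\int_0^\infty\mathbb P(ye^S>1)\,\kappa y^{-1-\kappa}dy=\mathbb E\,e^{\kappa S}.$$
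This is finite because $\mathbb P(e^S>v)\le v^{-b}$. ∎

## 6. Discussion

### Mirror reflection

Let $X_{i+1}=|X_i+\eta_{i+1}|$, where the $\eta_i$ are i.i.d. integers. Ngo and Peigné [17] proved an invariance principle for this chain in the finite variance case. Recurrence under heavy tails has been studied in [16, 20]. For asymmetric steps with infinite variance, the limit is not the absolute value of a stable process.

**Corollary 6.1.** *Suppose that $X$ is irreducible on $\{0,1,\dots\}$, and that $(\eta_1+\dots+\eta_{\lfloor a(n)\rfloor})/n\Rightarrow V_1$, where $V$ is a nondegenerate strictly stable process of index $\alpha\in(0,2)$. Put*
$$\rho=\mathbb P(V_1>0),\qquad\theta=(2\alpha(1-\rho)-1)^+.$$
*Let $Y$ move like $V$, with each jump to a point $z<0$ redirected to $-z$. If $x_n/n\to y\ge0$, then $X_{\lfloor a(n)\cdot\rfloor}/n$ under $\mathbb P_{x_n}$ converges weakly in $D$. The limit, started from $y$, is $Y$ if $\theta=0$ and $Z^\theta$ if $\theta>0$.*

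*Proof.* Shift the states by one, so that $k$ has size $k+1$. Here $\gamma=\alpha$. The map $z\mapsto\log|1+z|$ is smooth near $0$, and is finite and continuous outside a null set of the Lévy measure of $V$. The criterion for convergence of triangular arrays therefore gives (A).

The resulting $\xi$ has an absolutely continuous Lévy measure, and
$$\Psi(q)=\lim_{t\downarrow0}t^{-1}\big(\mathbb E|1+V_t|^q-1\big),\qquad0<q<\alpha.$$
The Appendix shows that $\theta$ has the stated value and is less than $\alpha$. By Karamata's theorem, (B) and the moment condition hold for every $\beta<\alpha$. Apply Theorem 5.2. ∎

### Asymptotically zero drift

In Lamperti's original setting, Lindeberg's condition is enough in every dimension. Related statements appear in [7, 14].

**Corollary 6.2.** *Let $X$ be irreducible on $\mathbb N$, with square integrable increments $\Delta_k=X_1-k$ under $\mathbb P_k$. Suppose that, as $k\to\infty$,*
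$$k\,\mathbb E\Delta_k\to\mu,\qquad\mathbb E\Delta_k^2\to s^2>0,\qquad\mathbb E[\Delta_k^2;|\Delta_k|>\eta k]\to0\ \text{ for all }\eta>0.$$
*If $x_n/n\to y\ge0$, then $X_{\lfloor n^2\cdot\rfloor}/(sn)$ under $\mathbb P_{x_n}$ converges weakly to the Bessel process of dimension $d=1+2\mu/s^2$. This process is instantaneously reflected at $0$ if $0<d<2$, and absorbed if $d\le0$.*

*Proof.* Take $a(r)=r^2$ for $r\ge1$, and $o=1$. A Taylor expansion gives (A) with $\Psi(q)=s^2q(q+d-2)/2$, and (B) holds with $\beta=2$. If $d>0$, apply Theorem 5.2.

If $d\le0$, then $\mathbb E_kX_1^2-k^2\to s^2d\le0$. For each $\eta>0$, optional stopping and (3.2) give
$$r^2u(r)\le C_\eta+\eta\,\mathbb E_o[\zeta\wedge T_r].$$
So either $X$ is positive recurrent or $\mathbb E_oT_r/r^2\to\infty$. In both cases $\ell=0$ by Lemma 4.3, and Theorem 4.1 applies. ∎

### The bound on upward jumps

Under (B), positive recurrence suffices for convergence to the absorbed process. Without (B), it does not suffice even for the stopped chain.

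Put $m_1=2$, $n_j=\lceil je^jm_j\rceil$ and $m_{j+1}=2n_j$. Define a chain on $\mathbb N$ as follows.

- From $k\in(m_j,e^jm_j]$, jump to $n_j$ with probability $1/(jk)$.
- In all other cases with $k\ge2$, move to $k-1$.
- From $1$, jump to $k$ with probability $2^{-k}$.

This chain is irreducible and satisfies (A) and (L), with $a(k)=k$ and $\xi_t=-t$. Every one-step law has all moments.

The probability of crossing the $j$th block without an upward jump tends to $1/e$. For $k\in(m_j,m_{j+1}]$, the mean time to reach $1$ is therefore at most $Cm_{j+1}\le Ck^3$. So the chain is positive recurrent.

Now start from $n_j$ and rescale by $n_j$. The path descends to about $1/j$ and then jumps back to $1$, with probability tending to $1-1/e$. Thus the rescaled chain does not converge to $Y$, whether or not it is stopped on a finite set.

### What is not covered

We have assumed that $\xi$ is nonlattice and that the limit of the size is itself Markov. The second assumption fails in general for chains on several half-lines. There the height need not determine the half-line on which an excursion starts, so Lemma 4.5 would need a replacement.

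## Appendix: The exponent in Corollary 6.1

For $v>0$, write $\mathbb E\,e^{ivV_t}=e^{-t\psi(v)}$, where
$$\psi(v)=c\,v^\alpha e^{-i\phi},\qquad\phi=\pi\alpha(\rho-\tfrac12),\qquad|\phi|<\pi/2.$$
For $0<q<\alpha$ we have $|y|^q=c_q\int_0^\infty(1-\cos yv)\,v^{-1-q}dv$ with $c_q>0$. Hence
$$\frac{\mathbb E|1+V_t|^q-1}{t}=c_q\operatorname{Re}\int_0^\infty e^{iv}\,\frac{1-e^{-t\psi(v)}}{t}\,v^{-1-q}\,dv.$$
Rotate the ray of integration by a small positive angle, keeping $\operatorname{Re}\psi\ge0$. The factor $e^{iv}$ then decays exponentially, and dominated convergence gives
$$\Psi(q)=c\,c_q\,\Gamma(\alpha-q)\cos\Big(\frac\pi2\big(2\alpha(1-\rho)-q\big)\Big).$$

The constraints on $\rho$ are $(\alpha-1)^+\le\alpha(1-\rho)\le\alpha\wedge1$, with $0<\rho<1$ when $\alpha=1$. They imply $2\alpha(1-\rho)-q\in(-1,2)$. So $\Psi(q)\le0$ exactly when $q\le2\alpha(1-\rho)-1$, and this bound is less than $\alpha$. ∎

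## References

1. Bertoin, J. and Doney, R. A. (1994). Cramér's estimate for Lévy processes. *Statist. Probab. Lett.* **21**.
2. Bertoin, J., van Harn, K. and Steutel, F. W. (1999). Renewal theory and level passage by subordinators. *Statist. Probab. Lett.* **45**.
3. Bertoin, J. and Kortchemski, I. (2016). Self-similar scaling limits of Markov chains on the positive integers. *Ann. Appl. Probab.* **26**.
4. Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.
5. Caballero, M. E. and Chaumont, L. (2006). Weak convergence of positive self-similar Markov processes and overshoots of Lévy processes. *Ann. Probab.* **34**.
6. Chaumont, L., Kyprianou, A., Pardo, J. C. and Rivero, V. (2012). Fluctuation theory and exit systems for positive self-similar Markov processes. *Ann. Probab.* **40**.
7. Denisov, D., Korshunov, D. and Wachtel, V. (2025). *Markov Chains with Asymptotically Zero Drift: Lamperti's Problem*. Cambridge Univ. Press.
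8. Fitzsimmons, P. J. (2006). On the existence of recurrent extensions of self-similar Markov processes. *Electron. Commun. Probab.* **11**.
9. Haas, B. and Miermont, G. (2011). Self-similar scaling limits of non-increasing Markov chains. *Bernoulli* **17**.
10. Iksanov, A., Pilipenko, A. and Povar, B. (2023). Functional limit theorems for random walks perturbed by positive alpha-stable jumps. *Bernoulli* **29**.
11. Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.
12. Lambert, A. and Simatos, F. (2014). The weak convergence of regenerative processes using some excursion path decompositions. *Ann. Inst. Henri Poincaré Probab. Stat.* **50**.
13. Lambert, A., Simatos, F. and Zwart, B. (2013). Scaling limits via excursion theory: Interplay between Crump–Mode–Jagers branching processes and processor-sharing queues. *Ann. Appl. Probab.* **23**.
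14. Lamperti, J. (1962). A new class of probability limit theorems. *J. Math. Mech.* **11**.
15. Lamperti, J. (1972). Semi-stable Markov processes. I. *Z. Wahrsch. Verw. Gebiete* **22**.
16. Menshikov, M. V., Petritis, D. and Wade, A. R. (2018). Heavy-tailed random walks on complexes of half-lines. *J. Theoret. Probab.* **31**.
17. Ngo, H.-L. and Peigné, M. (2021). Limit theorem for reflected random walks. In *Thermodynamic Formalism*. Lecture Notes in Math. **2290**. Springer.
18. Rivero, V. (2005). Recurrent extensions of self-similar Markov processes and Cramér's condition. *Bernoulli* **11**.
19. Rivero, V. (2007). Recurrent extensions of self-similar Markov processes and Cramér's condition II. *Bernoulli* **13**.
20. Rogozin, B. A. and Foss, S. G. (1978). Recurrency of an oscillating random walk. *Theory Probab. Appl.* **23**.
21. Vuolle-Apiala, J. (1994). Itô excursion theory for self-similar Markov processes. *Ann. Probab.* **22**.
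22. Yano, K. (2015). Functional limit theorems for processes pieced together from excursions. *J. Math. Soc. Japan* **67**.
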